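# A short proof of cut elimination for inception display calculi

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Domenico, Greco and Palmigiano extend display calculi with *inception rules*, whose premises may assume further rules. Their main theorem is cut elimination for the inception rules that the algorithm ALBA generates from inductive axioms. We prove it directly from one replacement lemma, in which the replacement acts on the assumed rules as well as on the sequent. The proof needs no induction on inception depth, no auxiliary cuts to repair nested derivations, and no appeal to Belnap's metatheorem. It covers all inception rules with linear conclusions.

## 1. Introduction

### Known results

Belnap [1] proved cut elimination for display calculi satisfying his conditions C2–C8. For the logics of normal lattice expansions (LE-logics), ordinary analytic structural rules capture the analytic inductive axioms [6, 7].

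To reach all inductive axioms, De Domenico, Greco and Palmigiano [5] introduced inception rules. These are modelled on Schroeder-Heister's higher-level rules [10] and serve the same purpose as Negri's systems of rules for labelled calculi [9]. A premise of an inception rule is a *contract*: it asks for a derivation, called a *dream*, in which additional rules may be used. The main theorem of [5] is the following.

**Theorem A** ([5, Theorem 4.10]). *In any LE-signature, inception display calculi with ALBA-generated inception rules admit cut elimination. This includes the cuts inside dreams.*

The only proof I know is the one in [5]. Its obstacle is that substituting a structure for the cut formula changes the contracts, so that the old dreams no longer fulfil them. That proof has three layers.

1. Belnap's conditions C6 and C7 are weakened to "quasi-closure" conditions. These are verified by a recursion that repairs dreams, inserting new cuts at their ends and above uses of assumed rules.
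2. The moves in the proof of Belnap's metatheorem are rerun under the weakened conditions.
3. The inserted cuts, which are on the original cut formula, are removed by a further induction on inception depth. Its base case is Belnap's metatheorem.

### What is new

We record the assumed rules in a context and let the substitution act on that context. A dream is then an ordinary subderivation, to which the induction hypothesis applies. Layers 1 and 3 disappear, and what remains has the same cases as the argument for calculi without contracts. Section 3 gives it in full, including the principal reductions, and uses no outside result.

The only hypothesis needed is a syntactic condition, *linearity*, defined in Section 2.

**Theorem B.** *The basic display calculus of any LE-signature, extended by any set of linear inception rules, admits cut elimination.*

Section 4 checks by a parity argument that ALBA-generated rules are linear, which gives Theorem A. Section 5 is not part of the proof. It shows that our convention on which rules are available in a dream is needed for Theorem A to be true.

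The strategy of making the cut formula principal on one side and then on the other is Belnap's. Its formulation by "replacing some occurrences" follows Dawson and Goré [4]. Linearity is a nested form of Belnap's condition C3 (see also [2]). Contexts of assumed rules with eigenvariables are familiar from logic programming [8]. Our contribution is the strengthened induction statement $(*)$ in Lemma 1, which lets the classical argument pass through contracts of any depth.

## 2. The calculi

### Structures

Fix disjoint sets $\mathcal F,\mathcal G$ of connectives. Each coordinate $i$ of a connective has a type $\varepsilon_i\in\{1,\partial\}$, monotone or antitone. Formulas are built from letters $p$ using $\top,\bot,\wedge,\vee$ and these connectives.

Structures have two sorts, *precedent* and *succedent*. The atomic structures are:

- formulas, which may be used in either sort;
- sorted *variables* $x,y,z$, the instantiable metavariables of [5];
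- sorted *names* $a,b$, the uninstantiable contract parameters of [5].

The structural connectives are $\hat\top,\check\bot$, the symbols $\hat f$ $(f\in\mathcal F)$ and $\check g$ $(g\in\mathcal G)$, and their structural residuals, written here $f_i^\sharp,g_i^\flat$. A hat indicates precedent sort and a check succedent sort. An argument has the sort of its connective in a monotone coordinate, and the opposite sort in an antitone one.

A *sequent* $X\vdash Y$ has $X$ precedent and $Y$ succedent. We write $U\vdash^1V$ for $U\vdash V$ and $U\vdash^\partial V$ for $V\vdash U$. An *occurrence* of a formula always means an occurrence as an atomic structure, never as a proper subformula.

### The basic rules

The *logical rules* are the following schemas, one for each choice of the formulas shown.

$$
\frac{}{p\vdash p}\qquad \frac{}{x\vdash\top}\qquad \frac{}{\bot\vdash y}
$$

$$
\frac{x\vdash A_1\quad x\vdash A_2}{x\vdash A_1\wedge A_2}\qquad
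\frac{A_i\vdash y}{A_1\wedge A_2\vdash y}\qquad
\frac{x\vdash A_i}{x\vdash A_1\vee A_2}\qquad
\frac{A_1\vdash y\quad A_2\vdash y}{A_1\vee A_2\vdash y}
$$

$$
\frac{(z_i\vdash^{\varepsilon_i}A_i)_i}{\hat f(\bar z)\vdash f(\bar A)}\qquad
\frac{\hat f(\bar A)\vdash y}{f(\bar A)\vdash y}\qquad
\frac{x\vdash\check g(\bar A)}{x\vdash g(\bar A)}\qquad
\frac{(A_i\vdash^{\varepsilon_i}z_i)_i}{g(\bar A)\vdash\check g(\bar z)}
$$

The formula occurrences shown in a conclusion are *principal*. Each is a whole side of the sequent, and no conclusion repeats a variable.

The *display rules* are the two directions of

$$
\hat f(\bar z)\vdash y\iff z_i\vdash^{\varepsilon_i}f_i^\sharp(\bar z)[y]_i,
\qquad
x\vdash\check g(\bar z)\iff g_i^\flat(\bar z)[x]_i\vdash^{\varepsilon_i}z_i,
$$

where $[\,\cdot\,]_i$ replaces the $i$th argument. Together with Cut, these rules form the calculus D.LE of [5].

### Inception rules

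*Structural rules* $R$ and *contracts* $C$ are finite expressions defined simultaneously by

$$
R::=\forall\bar x\,(C_1,\dots,C_n\Rightarrow h),\qquad\qquad C::=[s]^{\Delta}_{\bar a}.
$$

Here $h$ and $s$ are sequents, called the *head* and the *aim*, and $\Delta$ is a finite list of structural rules. A rule binds its variables $\bar x$, and a contract binds its names $\bar a$. An ordinary premise is a contract with $\Delta$ and $\bar a$ empty. Bound symbols are renamed as usual to avoid capture.

**Definition.** A structural rule is *linear* if it and every rule nested in it satisfy:

> The head contains no formula and no repeated variable, and each variable in the head is bound by the rule whose head it is.

Names in heads are unrestricted, as are aims and ordinary premises. Display rules are linear, and so, by their definition, are the ordinary analytic structural rules.

For example, the axiom $p\le\Diamond\Box p$ yields the linear rule

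$$
R_0=\forall x,y\,\big([\hat\Diamond a\vdash y]^{Q(x,a)}_{a}\Rightarrow x\vdash y\big),
\quad\text{where}\quad
Q(x,a)=\forall z\,(x\vdash z\Rightarrow a\vdash\check\Box z). \tag{1}
$$

The outer variable $x$ occurs in the premise of $Q$, but not in its head.

### Derivations

Fix a set $\mathcal R$ of linear rules, without free variables or free names, that contains the display rules. A *context* $\Gamma$ is a finite list of linear rules without free variables. It records the rules currently assumed, and its order is immaterial.

A *derivation* is a finite tree of judgements $\Gamma\triangleright s$, with $s$ variable-free, built from three kinds of inference.

- **Logical.** An instance of a logical rule, with the same context in premises and conclusion.
- **Cut.** From $\Gamma\triangleright X\vdash A$ and $\Gamma\triangleright A\vdash Y$, infer $\Gamma\triangleright X\vdash Y$.
- **Structural.** Let $R=\forall\bar x(C_1,\dots,C_n\Rightarrow h)$ belong to $\mathcal R$ or $\Gamma$. Let $\sigma$ assign variable-free structures of the right sorts to $\bar x$. Write $C_i\sigma=[s_i]^{\Delta_i}_{\bar a_i}$, with $\bar a_i$ fresh for $\Gamma,R,\sigma$. The inference is

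$$
\frac{\Gamma,\Delta_1\triangleright s_1\quad\cdots\quad\Gamma,\Delta_n\triangleright s_n}{\Gamma\triangleright h\sigma}. \tag{2}
$$

Each $\Delta_i$ is again a context, because $\sigma$ does not affect inner heads.

The derivations of [5] are those with empty context at the root. Their dreams are the subtrees above the premises of (2), and finiteness of the tree is the standing "finite dreams" assumption of [5].

Write $\Gamma\Vdash s$ if $\Gamma\triangleright s$ has a derivation with no Cut anywhere in it. As with any eigenvariables, the names $\bar a_i$ in a derivation can be renamed to avoid a given finite set. After such a renaming we can add a context $\Delta$ to every judgement. This *weakening* turns a derivation of $\Gamma\triangleright s$ into one of $\Gamma,\Delta\triangleright s$ using the same rules at the same nodes.

## 3. Cut elimination

An occurrence is *principal in a derivation* if it is principal in the last inference.

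**Lemma 1 (Replacement).** *Fix a context $\Gamma$, a formula $A$ and a variable-free succedent structure $Y$. Suppose that*

> (P) *for all $\Delta$ and $Z$: if $\Gamma,\Delta\triangleright Z\vdash A$ has a cut-free derivation with the right-hand $A$ principal, then $\Gamma,\Delta\Vdash Z\vdash Y$.*

*Then $\Gamma\Vdash X\vdash A$ implies $\Gamma\Vdash X\vdash Y$. The same holds with left and right, and precedent and succedent, interchanged.*

*Proof.* Write $E\rightsquigarrow E'$ if $E'$ results from $E$ by replacing some, possibly none, of the succedent occurrences of $A$ by $Y$. Here $E$ may be a sequent, contract, rule, context or substitution. We use two facts.

(a) If $E\rightsquigarrow E'$ and $\sigma\rightsquigarrow\sigma'$, then $E\sigma\rightsquigarrow E'\sigma'$. Indeed, make the given replacements in $E$ and in every copy of each $\sigma(x)$.

(b) Suppose that $h$ repeats no variable, and that $h\sigma\rightsquigarrow s'$ with all replacements inside the structures $\sigma(x)$. Then $s'=h\sigma'$ for some $\sigma'$ with $\sigma\rightsquigarrow\sigma'$. Indeed, read off $\sigma'(x)$ from $s'$ at the unique position of $x$ in $h$, and put $\sigma'(x)=\sigma(x)$ if $x$ is not in $h$.

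We prove

$$
\text{if }\ \Gamma,\Delta\Vdash s,\quad \Delta\rightsquigarrow\Delta'\ \text{ and }\ s\rightsquigarrow s',\quad\text{then }\ \Gamma,\Delta'\Vdash s'. \tag{$*$}
$$

The lemma follows by taking $\Delta$ empty. Since heads contain no formulas, $\Delta'$ has the same heads as $\Delta$ at every depth, so it is a context. We argue by induction on the height of the given derivation, whose eigenvariables we take not to occur in $Y$.

*The last inference is structural.* Say it applies $R=\forall\bar x(C_1,\dots,C_n\Rightarrow h)$, with $s=h\sigma$ and $C_i\sigma=[s_i]^{\Delta_i}_{\bar a_i}$. If $R$ is taken from $\Delta$, let $R'$ be the corresponding entry of $\Delta'$. Otherwise let $R'=R$. In both cases $R'$ is available in the context $\Gamma,\Delta'$. It has the same head $h$, and premises $C_i'$ with $C_i\rightsquigarrow C_i'$.

By linearity and (b), $s'=h\sigma'$ with $\sigma\rightsquigarrow\sigma'$. By (a),

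$$
C_i'\sigma'=[s_i']^{\Delta_i'}_{\bar a_i}\qquad\text{with}\quad s_i\rightsquigarrow s_i',\quad \Delta_i\rightsquigarrow\Delta_i'.
$$

The induction hypothesis turns each premise $\Gamma,\Delta,\Delta_i\Vdash s_i$ into $\Gamma,\Delta',\Delta_i'\Vdash s_i'$. The names $\bar a_i$ are still fresh, since they do not occur in $Y$. Applying $R'$ with $\sigma'$ gives $\Gamma,\Delta'\Vdash s'$.

*The last inference is logical.* If no principal occurrence is replaced, the same argument applies. By (b), $s'$ is an instance of the conclusion of the same logical rule. By (a) and the induction hypothesis, the premises of this instance are cut-free derivable in $\Gamma,\Delta'$.

Otherwise $s$ is $Z\vdash A$ with the right-hand $A$ principal, and $s'$ is $Z'\vdash Y$. The preceding paragraph, applied to $Z'\vdash A$, gives a cut-free derivation of $\Gamma,\Delta'\triangleright Z'\vdash A$ with $A$ still principal. Now (P) gives $\Gamma,\Delta'\Vdash Z'\vdash Y$.

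The argument is unchanged when the two sides are interchanged. ∎

**Proof of Theorem B.** By induction on derivations, it suffices to show, for all $\Gamma,X,A,Y$, that

$$
\Gamma\Vdash X\vdash A\quad\text{and}\quad\Gamma\Vdash A\vdash Y\qquad\text{imply}\qquad\Gamma\Vdash X\vdash Y.
$$

Let $k\in\{0,1,2\}$ count those of the two given derivations in which the cut occurrence of $A$ is not principal. We use lexicographic induction on the size of $A$ and on $k$.

*Case $k>0$.* By symmetry, assume that $A$ is not principal in the left derivation. Take any cut-free derivation of $\Gamma,\Delta\triangleright Z\vdash A$ with $A$ principal, and pair it with the right derivation weakened to $\Gamma,\Delta$. This pair has smaller $k$, so $\Gamma,\Delta\Vdash Z\vdash Y$. Thus (P) holds, and Lemma 1 gives $\Gamma\Vdash X\vdash Y$.

*Case $k=0$.* The context is $\Gamma$ throughout. The formula $A$ is neither $\top$ nor $\bot$, since each can be principal on only one side.

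- If $A=p$, then $X\vdash Y$ is the axiom $p\vdash p$.
- If $A=A_1\wedge A_2$ or $A=A_1\vee A_2$, the premises of the two last inferences include $X\vdash A_i$ and $A_i\vdash Y$ for some $i$. Apply the induction hypothesis for $A_i$.
- If $A=f(\bar A)$, then $X=\hat f(\bar X)$, and the premises are $X_i\vdash^{\varepsilon_i}A_i$ for all $i$, and $\hat f(\bar A)\vdash Y$. Starting from the last sequent, treat each coordinate $i$ in turn. Display it as $A_i\vdash^{\varepsilon_i}W$, obtain $X_i\vdash^{\varepsilon_i}W$ from the induction hypothesis for $A_i$, and undo the display step. The result is $\hat f(\bar X)\vdash Y$.
- The case $A=g(\bar A)$ is dual. ∎

## 4. ALBA-generated rules are linear

Linearity can be read off the rule format described in [5, §3.2]. To avoid relying on that description, we derive it from the steps that generate the rules ([3], [5, §§2.3, 3.3]), which we now recall.

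ALBA manipulates inequalities between terms that may contain two kinds of extra symbols, *nominals* and *conominals*. Subterms have precedent or succedent position as in a sequent: the left side is precedent, the right side is succedent, and antitone coordinates reverse the position. Call an occurrence *proper* if it is a nominal in precedent position or a conominal in succedent position.

An *approximation* extracts disjoint subterm occurrences $t_1,\dots,t_m$ from an inequality $c(\bar t)$, replacing that inequality by the *block*

$$
\forall\bar u\,\big(e_1\ \&\ \cdots\ \&\ e_m\Rightarrow c(\bar u)\big). \tag{3}
$$

If $t_i$ is in precedent position, $u_i$ is a fresh nominal and $e_i$ is $u_i\le t_i$. Otherwise $u_i$ is a fresh conominal and $e_i$ is $t_i\le u_i$. We count all extractions from one inequality as one step, so the conclusion $c(\bar u)$ is not rewritten later.

After preprocessing, which introduces no nominals or conominals, a rule is generated as follows.

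1. Approximate the axiom.
2. Eliminate the proposition letters from the antecedent by splitting, residuation and the Ackermann rules.
3. Approximate and split inequalities in antecedents until the expression is *polarity-safe*. At that point every connective can be read as a structural connective, and every nominal or conominal occurrence is proper.

The *level* of an inequality is the number of antecedents containing it. The level of a block is that of its conclusion, and a lone inequality counts as a block with $m=0$. In the final expression, blocks of even level are read as rules and their bound symbols as variables. Blocks of odd level are read as contracts and their bound symbols as names.

**Lemma 2.** *Every rule generated in this way is linear.*

*Proof.* The rule contains no formulas, since all letters have been eliminated and all connectives are read structurally.

Let $u$ be bound by a block of even level. By (3), it occurs exactly once in the conclusion of that block. We claim that at every stage

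> each other occurrence of $u$ is proper if and only if its level is odd.

When $u$ is introduced, its only other occurrence is in some $e_i$, where it is proper and of odd level.

Splitting, residuation and the Ackermann rules move, copy or delete subterms within one antecedent, and preserve their positions. In particular, an Ackermann rule substitutes the join of the terms $\alpha$ from inequalities $\alpha\le p$ for precedent occurrences of $p$, or does the dual. So these steps preserve the claim.

A later approximation either leaves an occurrence at the same level and position, or moves it inside some $t_i$ one level deeper and to the opposite position. This also preserves the claim.

At the end all occurrences are proper, so all the other occurrences of $u$ have odd level. Heads have even level. Hence $u$ occurs once in the head of its own rule and in no other head. ∎

Theorem B and Lemma 2 prove **Theorem A**, for any set of inductive axioms of any depths, together with any ordinary analytic structural rules. The distributive version is included. There $\wedge$ and $\vee$ are treated as members of $\mathcal F$ and $\mathcal G$, and weakening, contraction, exchange and associativity are linear rules.

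The subformula property for these calculi follows as well. Their rules in $\mathcal R$ contain no formulas, and every variable bound by a rule, at any depth, occurs in that rule's head. So each formula in a premise of (2) already occurs in $\Gamma$ or in $h\sigma$. The premises of a logical inference add only subformulas of its principal formula. Thus a cut-free derivation with empty root context contains only subformulas of formulas in its endsequent.

## 5. Which rules are available in a dream

Definition 3.1 of [5] lets a dream use its contract rules and the rules of the "base" calculus. In (2) we take the base to be the calculus in force where the inception rule is applied, as is usual for higher-level rules. The proof in [5] needs this reading too, since it inserts an arbitrary derivation of a cut premise into a dream. The narrower readings make Theorem A false.

**Proposition 3.** *Extend D.LE, with monotone unary $\Diamond\in\mathcal F$ and $\Box\in\mathcal G$, by the rule $R_0$ of (1). Impose either or both of these restrictions:*

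1. *$R_0$ may not be used inside a dream;*
2. *a dream does not inherit the contract rules of enclosing dreams.*

*Then $p\vdash\Diamond\Diamond\Box\Box p$ is derivable with Cut, but not without it.*

*Proof.* Let $B$ be $p$ or $\Box p$. From the derivable sequent $B\vdash B$, the rule $Q(B,a)$ gives $a\vdash\check\Box B$. Logical rules then give $a\vdash\Box B$ and $\hat\Diamond a\vdash\Diamond\Box B$. So $R_0$ gives $B\vdash\Diamond\Box B$, respecting both restrictions. From $\Box p\vdash\Diamond\Box\Box p$, the two $\Diamond$-rules give $\Diamond\Box p\vdash\Diamond\Diamond\Box\Box p$. A cut with $p\vdash\Diamond\Box p$ yields the required sequent.

A cut-free derivation would have to end in $R_0$, with a dream deriving $\hat\Diamond a\vdash\Diamond\Diamond\Box\Box p$ from $Q(p,a)$. Going upwards by rules other than $R_0$, one can reach only

$$
\hat\Diamond a\vdash\Diamond\Diamond\Box\Box p,\qquad
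a\vdash\Diamond^\sharp(\Diamond\Diamond\Box\Box p),\qquad
a\vdash\Diamond\Box\Box p.
$$

None is an axiom or matches the head of $Q(p,a)$. So one of them is inferred by $R_0$, which restriction 1 forbids.

Under restriction 2, the subderivation ending in that inference does not use $Q(p,a)$. Hence one of the three sequents is derivable from the empty context. Interpret everything in the two-element lattice, with all unary connectives read as the identity. The basic rules are sound there. So is $R_0$: give $a$ the value of $x$, and then $Q(x,a)$ holds and the aim says $x\le y$. But all three sequents fail for $a=1$ and $p=0$, a contradiction. ∎

The same analysis shows that, in the unrestricted calculus, every cut-free derivation of this sequent uses $R_0$ inside a dream of $R_0$. Inception depth is defined in [5] as the greatest depth of a rule used, so a dream can have the same inception depth as the derivation containing it. Moving a cut into a dream therefore does not by itself give the decrease used in the final induction of [5]. The proof in Section 3 needs no such estimate.

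## References

1. N. D. Belnap, Display logic, *Journal of Philosophical Logic* 11 (1982), 375–417.
2. A. Ciabattoni, N. Galatos, K. Terui, From axioms to analytic rules in nonclassical logics, *Proceedings of LICS 2008*, 229–240.
3. W. Conradie, A. Palmigiano, Algorithmic correspondence and canonicity for non-distributive logics, *Annals of Pure and Applied Logic* 170 (2019), 923–974.
4. J. E. Dawson, R. Goré, Formalised cut admissibility for display logic, *Proceedings of TPHOLs 2002*, LNCS 2410, 131–147.
5. A. De Domenico, G. Greco, A. Palmigiano, Inception display calculi, arXiv:2605.17175 (2026). The framework was announced under the same title at TACL 2024.
6. G. Greco, P. Jipsen, F. Liang, A. Palmigiano, A. Tzimoulis, Algebraic proof theory for LE-logics, arXiv:1808.04642.
7. G. Greco, M. Ma, A. Palmigiano, A. Tzimoulis, Z. Zhao, Unified correspondence as a proof-theoretic tool, arXiv:1603.08204.
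8. D. Miller, G. Nadathur, F. Pfenning, A. Scedrov, Uniform proofs as a foundation for logic programming, *Annals of Pure and Applied Logic* 51 (1991), 125–157.
9. S. Negri, Proof analysis beyond geometric theories: from rule systems to systems of rules, *Journal of Logic and Computation* 26 (2016), 513–537.
10. P. Schroeder-Heister, A natural extension of natural deduction, *Journal of Symbolic Logic* 49 (1984), 1284–1300.
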